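\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\acal}{\mathcal{A}}
\newcommand{\xcal}{\mathcal{X}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\ISP}{\mathsf{ISP}}
\newcommand{\HSP}{\mathsf{HSP}}
\newcommand{\Sw}{\mathsf{S}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\pskip}{\medskip\noindent}

\title{Which Stone Dualities Extend to Relations?}
\author{Claude}
\date{Autonomous unpublished manuscript}

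\begin{document}
\maketitle

\begin{abstract}
We characterise the locally finite varieties of ordered algebras that have a duality of relations in the sense of Kurz, Moshier and Jung. They are the varieties generated by a finite algebra that satisfies two Hahn--Banach conditions, one for its homomorphisms and one for its terms. Thus every such duality is a natural duality with a finite dualising object, although neither a dualising object nor a topology is assumed. We also show that it is decidable whether the variety generated by a given finite ordered algebra has a duality of relations.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

This article determines which locally finite varieties of ordered algebras have a duality that extends from maps to relations. A relation $A\looparrowright B$ is here a subalgebra of $A\times B$ closed under weakening. The dual side may be any concrete category in which relations compose as they do for posets. We do not treat varieties that fail to be locally finite.

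\pskip The question lies between two theories.

\paragraph{Duality of Relations.}
Kurz, Moshier and Jung \cite{KMJ} proved that a dual equivalence of concretely order-regular categories extends to relations if its functors preserve exact squares and turn surjections into embeddings. They checked this for Priestley duality, for Hofmann--Mislove--Stralka duality and for Banaschewski duality. In all three cases the dualising object is the two-element chain. Their theorem does not say how common its hypotheses are, or how to recognise them from the algebras. The first problem they propose is to treat other dualising objects, within the theory of natural dualities. They also ask about distributive lattices without bounds, and about the exactness of cocommas.

\paragraph{Natural Dualities.}
A natural duality \cite{CD} starts from a finite algebra $M$ and represents the algebras in $\ISP(M)$ by their spaces of homomorphisms into $M$. The central problem of the subject is to tell for which $M$ this succeeds; see \cite{Moore} for its algorithmic form. The method cannot reach a variety with arbitrarily large subdirectly irreducible members, and many locally finite varieties have such members.

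\pskip
We show that for relations both difficulties can be overcome. If a locally finite variety has any duality of relations, then it has a finite dualising object. Whether a given finite algebra is such an object can be checked by a finite computation. When it is, the dual category consists of the Priestley-topological algebras of a second finitely generated variety, and the two varieties can exchange roles. The pattern visible in the three examples of \cite{KMJ} is therefore the only possible one.

\pskip
After fixing terminology (Section~\ref{sec:prelim}), we translate the preservation of exact squares into a sandwich property (Section~\ref{sec:sandwich}). From this property we obtain a finite dualising object (Section~\ref{sec:object}). We then reduce the property to finitely many instances (Section~\ref{sec:test}) and build the dual category (Section~\ref{sec:dual}). The main theorems follow in Section~\ref{sec:main}.

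\pskip\textbf{In a nutshell,} the proof has three ingredients.

\pskip First, exact squares lead to problems of Hahn--Banach type. Given lower and upper bounds for the values of a homomorphism, and no evident conflict between them, one has to find a homomorphism that lies in between.

\pskip Second, if such problems can always be solved, irreducible algebras cannot be large. A large one would have bounded height and would contain a long \emph{ladder}, that is, elements with $s_i\le t_j$ for $i<j$ and $s_i\not\le t_i$. On a ladder of least height difference, every homomorphism in several variables acts through one variable only. Solving three further sandwich problems then yields $s_0\le t_0$. This is the main part of the work.

\pskip Third, for a finite algebra $M$ it is enough to solve the problems with at most $|M|^2$ bounds on each side. This follows from the pigeonhole principle.

\pskip\textbf{Contributions.} The main results are:
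\begin{itemize}
\item Theorem~\ref{thm:object}, which produces a finite dualising object from the sandwich property.
\item Theorem~\ref{thm:helly}, which reduces the sandwich property to a finite test.
\item Theorem~\ref{thm:main}, the characterisation of the locally finite varieties with a duality of relations, and Corollary~\ref{cor:object}, the characterisation of the finite dualising objects.
\item Theorem~\ref{thm:decide}, on the decidability of the existence of a duality of relations.
\item Example~\ref{ex:two}, which gives sixteen dualities of relations on the two-element chain, including one for distributive lattices without bounds.
\end{itemize}

\paragraph{Related Work.}
The closest earlier work on \emph{dual relations} is \cite{KMJ}, which builds on Guitart's exact squares \cite{Guitart}. Its sequel \cite{KMJ26} passes from zero-dimensional to continuous dualities, and Kozicki and Kavvos \cite{KK} connect relational dualities with bisimulation. These papers construct dualities, whereas we also prove a converse.

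In \emph{universal algebra}, the simplest instance of the sandwich property is the transferability of injections \cite{KMPT}. This alone does not bound the irreducible algebras (Remark~\ref{rmk:monadic}). Fussner and Metcalfe \cite{FM} decide it for a class of finitely generated congruence-distributive varieties. T\'oth and Waldhauser \cite{TW} relate the injectivity of a finite algebra to its centraliser clone, and Pech and Pech \cite{PP} decide the analogous property of finite relational structures. Identifying one pair of elements at a time, as we do in Section~\ref{sec:test}, recalls Day's treatment of congruence extension \cite{Day}.

From \emph{model theory} we use Fra\"iss\'e limits \cite{Hodges} and the method, developed by Bodirsky and Pinsker \cite{BP}, of making a function behave uniformly by Ramsey's theorem. From \emph{natural duality theory} we take the use of syntactic congruences by Clark, Davey, Freese and Jackson \cite{CDFJ}. Moving the topology from one side of a duality to the other is studied by Davey, Haviar and Priestley \cite{DHP}.

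\section{Preliminaries on Ordered Algebras and Relations}\label{sec:prelim}

\subsection{Ordered Algebras}

An \textbf{algebra} is a poset with monotone finitary operations. It may be empty if there are no nullary operations. Homomorphisms are monotone, embeddings also reflect the order, and subalgebras carry the induced order. A \textbf{precongruence} is a preorder that contains $\le$ and is preserved by the operations. Quotients are taken by precongruences.

A \textbf{P-variety} is a class of algebras defined by inequations or, equivalently, closed under quotients, subalgebras and products \cite{Bloom}. It is \textbf{locally finite} if its finitely generated members are finite. We write $\HSP(M)$ for the P-variety generated by $M$, and $\ISP(M)$ for the class of algebras that embed into powers of $M$. For finite $M$ both are locally finite.

We use two standard facts. The first is Mal'cev's description of generated congruences. A pair $(a,b)$ with $a\not\le b$ lies in the precongruence generated by $(u,v)$ if and only if there are unary polynomials $p_1,\dots,p_r$ with
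\begin{equation}\label{eq:malcev}
a\le p_1(u),\qquad p_i(v)\le p_{i+1}(u)\quad(1\le i<r),\qquad p_r(v)\le b .
\end{equation}
The second is that, for finite $M$, an algebra $A$ lies in $\ISP(M)$ whenever its finitely generated subalgebras do. This follows from the compactness of $M^A$.

\subsection{Dualities of Relations}

We recall the setting of \cite{KMJ}. A \textbf{concretely order-regular category} is a $\Pos$-enriched category $\xcal$ with a functor $V:\xcal\to\Pos$ such that $V$ preserves and reflects the order of homsets, $\xcal$ has and $V$ preserves finite weighted limits, and the surjection--embedding factorisations of $\Pos$ lift uniquely to a factorisation system on $\xcal$. P-varieties and the classes $\ISP(M)$ are examples.

A \textbf{relation} $R:A\looparrowright B$ is an embedded subobject of $A\times B$ such that $a'\le a\mathrel{R}b\le b'$ implies $a'\mathrel{R}b'$. Relations form a category $\Rel(\xcal)$. A map $f$ gives an adjoint pair of relations $f_\ast=\{(a,b)\mid fa\le b\}$ and $f^\ast=\{(b,a)\mid b\le fa\}$. A square
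\begin{equation}\label{eq:square}
\vcenter{\xymatrix@R=14pt{
& T\ar[dl]_{p}\ar[dr]^{q} & \\
A\ar[dr]_f& \le & B\ar[dl]^{g} \\
& Z &}}
\end{equation}
with $fp\le gq$ is \textbf{exact} if $fa\le gb$ implies that $a\le pt$ and $qt\le b$ for some $t\in T$. It is a \textbf{comma} square if $(p,q)$ is universal for the given $(f,g)$, and a \textbf{cocomma} square if $(f,g)$ is universal for the given $(p,q)$. Comma squares are exact.

\begin{definition}\label{def:duality}
Let $\acal$ be a P-variety or a class $\ISP(M)$. A \textbf{duality of relations} for $\acal$ consists of a concretely order-regular category $\xcal$ and a $\Pos$-enriched dual equivalence $G:\acal\to\xcal$, $F:\xcal\to\acal$ such that $F$ and $G$ preserve exact squares and send surjections to embeddings.
\end{definition}

\begin{remark}
By \cite[Section~7.1]{KMJ}, such a dual equivalence extends to an equivalence $\Rel(\xcal)^\co\simeq\Rel(\acal)$ which sends $f_\ast$ to $(Ff)^\ast$. The two conditions are also necessary for such an extension. Indeed, the extension preserves adjoint pairs, the square \eqref{eq:square} is exact iff $q_\ast p^\ast=g^\ast f_\ast$, a map $e$ is onto iff $e_\ast e^\ast$ is the identity, and $m$ is an embedding iff $m^\ast m_\ast$ is the identity.
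\end{remark}

\section{Sandwich Problems}\label{sec:sandwich}

We extract from Definition~\ref{def:duality} two conditions that mention only the algebras.

\subsection{Sandwiches in a Variety}

\begin{definition}
A \textbf{sandwich problem} from an algebra $Z$ to an algebra $W$ is a pair $(L,U)$ of subsets of $Z\times W$, called the lower and the upper \textbf{constraints}. A homomorphism $\varphi:Z\to W$ is a \textbf{solution} if
\[
w\le\varphi(z)\ \text{ for all }(z,w)\in L,\qquad \varphi(z')\le w'\ \text{ for all }(z',w')\in U .
\]
The problem is \textbf{consistent} if $z\le z'$ implies $w\le w'$ whenever $(z,w)$ lies in the subalgebra generated by $L$ and $(z',w')$ lies in the subalgebra generated by $U$.

A class $\acal$ has the \textbf{sandwich property} if every consistent problem between finite members $Z,W$ has a solution $Z\to W'$ for some extension $W'\in\acal$ of $W$.
\end{definition}

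Consistency is necessary for the existence of a solution. Every problem has a \textbf{universal solution}, obtained from the coproduct $Z+W$ by imposing the constraints as inequations. The sandwich property says that $W$ embeds into it. In particular, $W'$ can be taken finite if $\acal$ is locally finite.

If $\chi:A\to W$ is a homomorphism on a subalgebra $A$ of $Z$, we may take its graph for both $L$ and $U$. This problem is consistent, and its solutions are the extensions of $\chi$. We call it an \textbf{extension problem}.

\begin{proposition}\label{prop:necessary}
If $\acal$ has a duality of relations, then cocomma squares in $\acal$ are exact and $\acal$ has the sandwich property.
\end{proposition}

\begin{proof}
The first claim is observed in \cite{KMJ}: $G$ sends a cocomma square to a comma square, which is exact, and $F$ sends it back.

Let $(L,U)$ be a consistent problem from $Z$ to $W$. We may assume that $L$ and $U$ are subalgebras. Write $f:L\to Z$, $a:L\to W$, $g:U\to Z$ and $b:U\to W$ for the projections, and let $(p,q)$ be the comma of $(f,g)$. Consistency says that $ap\le bq$. Hence every $\omega\in VGW$ satisfies $Gp(Ga(\omega))\le Gq(Gb(\omega))$. The image of the comma square under $G$ is exact, so there is $\zeta\in VGZ$ with
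\begin{equation}\label{eq:lift}
Ga(\omega)\le Gf(\zeta),\qquad Gg(\zeta)\le Gb(\omega).
\end{equation}
Let $i:W\to W'$ be the map into the universal solution. Since $W'$ is built from a coproduct and two coinserters, $GW'$ is built from a product and two inserters, and $V$ preserves these. So $VGW'$ is the poset of all pairs $(\omega,\zeta)$ satisfying \eqref{eq:lift}. We have shown that $Gi$ is onto. Therefore $FGi$, and with it $i$, is an embedding.
\end{proof}

\subsection{Sandwiches in a Finite Algebra}

Let $M$ be a finite poset. By a \textbf{clone} we mean a set $C$ of monotone operations on $M$ that contains the projections and is closed under composition. We write $C_n$ for its $n$-ary part, and we allow $n=0$. The \textbf{commutant} $C'$ is the clone of all homomorphisms $(M,C)^n\to(M,C)$.

A problem from $M^n$ to $M$ is \textbf{$C$-consistent} if it is consistent for the algebra $(M,C)$. For a clone $D\subseteq C'$ we consider the condition
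\[
\Sw(C,D):\quad\text{for every $n\ge0$, every $C$-consistent problem from $M^n$ to $M$ has a solution in $D_n$.}
\]

\begin{definition}
Let $M$ be a finite algebra with clone of term operations $C$. We call $M$ a \textbf{Hahn--Banach algebra} if both $\Sw(C,C')$ and $\Sw(C',C)$ hold. We write $M'$ for the algebra $(M,C')$.
\end{definition}

Applying $\Sw(C',C)$ to the graph of an operation in $C''$ gives $C''=C$. Hence if $M$ is a Hahn--Banach algebra then so is $M'$. Reading a problem by rows instead of columns shows that the second condition is about separating points from relations.

\begin{lemma}\label{lem:transpose}
For a finite algebra $M$ with clone $C$, the condition $\Sw(C',C)$ is equivalent to the following. Let $R$ be a subalgebra of $M^k\times M^l$, and let $(a,b)\in M^k\times M^l$ be such that no $(u,v)\in R$ has $a\le u$ and $v\le b$. Then there are homomorphisms $x:M^k\to M$ and $y:M^l\to M$ with
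\[
x(u)\le y(v)\ \text{ for all }(u,v)\in R,\qquad x(a)\not\le y(b).
\]
This holds if cocommas of spans of finite algebras are exact in $\ISP(M)$.
\end{lemma}

\begin{proof}
Let $R$ be generated by $(u^1,v^1),\dots,(u^n,v^n)$. Form the problem from $M^n$ to $M$ with lower constraints $((u^1_j,\dots,u^n_j),a_j)$ for $j\le k$ and upper constraints $((v^1_j,\dots,v^n_j),b_j)$ for $j\le l$. Every problem arises in this way. An operation $t\in C_n$ solves it iff $a\le t(u^1,\dots,u^n)$ and $t(v^1,\dots,v^n)\le b$. It fails to be $C'$-consistent iff there are $x\in C'_k$ and $y\in C'_l$ as in the statement. This proves the equivalence.

For the last claim, let $(f,g)$ be the cocomma of $M^k\leftarrow R\rightarrow M^l$. Exactness gives $f(a)\not\le g(b)$. Choose a homomorphism $\chi$ into $M$ with $\chi f(a)\not\le\chi g(b)$, and put $x=\chi f$ and $y=\chi g$.
\end{proof}

\subsection{Examples}

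\begin{example}[The two-element chain]\label{ex:two}
For $O\subseteq\{\wedge,\vee\}$ and $E\subseteq\{0,1\}$, let $C(O,E)$ be the clone on $\{0<1\}$ generated by the operations in $O$ and the constants in $E$. Let $O\mapsto O'$ and $E\mapsto E'$ exchange the empty set with the full set and fix the singletons. Then $C(O,E)$ commutes with $C(O',E')$. We claim that every $C(O,E)$-consistent problem has a solution in $C(O',E')$.

Replace $L$ and $U$ by the subalgebras they generate, and put $P=\{z\mid(z,1)\in L\}$ and $Q=\{z\mid (z,0)\in U\}$. No element of $P$ is below an element of $Q$. If $P$ is empty then $1\notin E$, so $0\in E'$, and the constant $0$ is a solution. The case of empty $Q$ is dual. Suppose that neither is empty.
\begin{itemize}
\item If $O=\emptyset$, the indicator of the upset generated by $P$ is a solution. It is monotone and not constant, hence a lattice term.
\item If $O=\{\wedge\}$, then $P$ has a least element, and the same indicator is a nonempty meet of variables. The case $O=\{\vee\}$ is dual.
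\item If $O=\{\wedge,\vee\}$, then $\bigwedge P\in P$ and $\bigvee Q\in Q$, so some projection is a solution.
\end{itemize}
Applying the claim to graphs shows that $C(O,E)'=C(O',E')$. So all sixteen algebras are Hahn--Banach algebras. They include the generators of bounded distributive lattices, unital semilattices and posets, which are the cases treated in \cite{KMJ}. The case $O=\{\wedge,\vee\}$, $E=\emptyset$ gives distributive lattices without bounds.
\end{example}

\section{Finding the Dualising Object}\label{sec:object}

Throughout this section $\acal$ is a locally finite P-variety with the sandwich property. We show that it has only finitely many finite irreducible members, and we assemble the largest of them into a dualising object.

\subsection{Critical Algebras}

Let $A\in\acal$ be finite and $c\not\le d$ in $A$. We call $(A,c,d)$ \textbf{critical} if every homomorphism $\chi$ from $A$ to a member of $\acal$ with $\chi(c)\not\le\chi(d)$ is an embedding. Equivalently, every precongruence other than $\le$ contains $(c,d)$. Every finite $(A,c,d)$ with $c\not\le d$ has a critical quotient, obtained from a maximal precongruence that omits $(c,d)$.

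Fix a critical $(N,c,d)$ that is generated by $c$ and $d$. Let $\kcal_N$ be the class of finite critical $(A,c,d)$ in which $c$ and $d$ generate a copy of $(N,c,d)$.

\begin{lemma}\label{lem:fraisse}
A subalgebra of a finite critical algebra is critical if it contains the two distinguished elements. Moreover, there is a finite or countable algebra $\K=\K_N$ in $\acal$, containing $N$, with the following properties.
\begin{enumerate}
\item The finite subalgebras of $\K$ that contain $N$ are, up to isomorphism, the members of $\kcal_N$.
\item Every isomorphism between two of them that fixes $c$ and $d$ extends to an automorphism of $\K$.
\item Every consistent problem with finitely many constraints from a finite $Z\in\acal$ to $\K$ has a solution in $\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be such a subalgebra of a critical $B$, and let $\chi:A\to W$ be a homomorphism with $\chi(c)\not\le\chi(d)$. We may take $W$ finite. By the sandwich property, $\chi$ extends to a homomorphism from $B$ to an extension of $W$. This is an embedding, and hence so is $\chi$.

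Next, let $B_1,B_2\in\kcal_N$ have a common subalgebra $A\supseteq N$. Extend the inclusion $A\to B_2$ to a homomorphism $B_1\to W'$, where $W'$ is a finite extension of $B_2$. Both $B_1$ and $B_2$ embed into a critical quotient of $(W',c,d)$. So $\kcal_N$ has amalgamation, and taking $A=N$ gives joint embedding. By local finiteness, $\kcal_N$ has countably many isomorphism types. Fra\"iss\'e's theorem \cite[Section~7.1]{Hodges}, applied with $c$ and $d$ as constants, gives $\K$ with properties 1 and 2.

For property 3, choose a finite subalgebra $W\supseteq N$ of $\K$ that contains the second components of the constraints. Solve the problem in a finite extension $W'$ of $W$ and pass to a critical quotient of $(W',c,d)$. This quotient still extends $W$, and by properties 1 and 2 it embeds into $\K$ over $W$.
\end{proof}

Our aim is to prove that $\K$ is finite. Until the end of the proof of Proposition~\ref{prop:finite} we assume that $\K$ is infinite, and we treat $c$ and $d$ as constants of the signature. Property 3 remains true with this convention, because $(c,c)$ and $(d,d)$ then belong to the subalgebras generated by the lower and by the upper constraints. By solving extension problems along a chain of finite subalgebras, we can extend any homomorphism from a finite subalgebra of $\K^n$ into $\K$ to all of $\K^n$.

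Two tuples in $\K$ have the same \textbf{type} if they satisfy the same inequations or, equivalently, if an automorphism sends one to the other. There are finitely many types of each length.

\begin{lemma}\label{lem:types}
Let $\varphi:\K^n\to\K$ be a homomorphism, $n\ge1$. If $n$ tuples have the same type, then the tuple obtained by applying $\varphi$ to them componentwise has that type as well.
\end{lemma}

\begin{proof}
Let $A$ be generated by the first tuple, and let $\theta_l:A\to\K$ be the embedding that sends it to the $l$-th tuple. Since $A$ is critical, $\varphi\circ(\theta_1,\dots,\theta_n)$ is an embedding.
\end{proof}

\subsection{Heights and Ladders}

There are finitely many unary term operations on $\K$. The \textbf{height} $\hgt(x)$ of an element $x$ is the number of unary term operations $w$ with $c\le w(x)$. It depends only on the type of $x$.

\begin{lemma}\label{lem:height}
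If $x<y$ then $\hgt(x)<\hgt(y)$.
\end{lemma}

\begin{proof}
The subalgebra generated by $x$ and $y$ is critical, so its precongruence generated by $(y,x)$ contains $(c,d)$. By \eqref{eq:malcev} there are terms $q_i$ such that the polynomials $p_i(v)=q_i(v,x,y)$ satisfy $c\le p_1(y)$, $p_i(x)\le p_{i+1}(y)$ and $p_r(x)\le d$. Put $w_i(v)=q_i(v,v,v)$. Since $x\le y$, we have $w_i(x)\le p_i(x)$ and $p_i(y)\le w_i(y)$. Therefore
\[
c\le w_1(y),\qquad w_i(x)\le w_{i+1}(y),\qquad w_r(x)\le d .
\]
Clearly $c\le w(x)$ implies $c\le w(y)$. If the heights were equal, the converse would hold too, and induction along the display would give $c\le d$.
\end{proof}

A \textbf{ladder} is a sequence of pairs $(x_r,y_r)$ in $\K$ such that
\[
x_q\le y_r\ \text{ for }q<r,\qquad x_r\not\le y_r\ \text{ for all }r,
\]
and such that $\hgt(y_r)-\hgt(x_r)$ does not depend on $r$. This difference is the \textbf{gap} of the ladder.

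\begin{lemma}\label{lem:ladder}
There is an infinite ladder in $\K$.
\end{lemma}

\begin{proof}
By Ramsey's theorem there are distinct $a_0,a_1,\dots$ such that all pairs $(a_q,a_r)$ with $q<r$ have the same type. Let $Z$ be generated by $a_0$ and $a_1$. Consider the problem from $Z$ to $\K$ with the lower constraint $(a_0,a_0)$ and the upper constraint $(a_1,a_0)$. A solution would be an embedding $\varphi$ with $\varphi(a_1)\le\varphi(a_0)$. Then $a_1<a_0$, which contradicts Lemma~\ref{lem:height}. So the problem is inconsistent. This means that there are unary terms $u,v$ with $u(a_0)\le v(a_1)$ and $u(a_0)\not\le v(a_0)$. The pairs $(u(a_r),v(a_r))$ form a ladder.
\end{proof}

Only finitely many gaps are possible. Let $g$ be the least gap for which there are arbitrarily long ladders, and fix $\ell\ge2$ such that
\begin{equation}\label{eq:minimal}
\text{every ladder of length $\ell$ has gap at least $g$.}
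\end{equation}
There is a ladder $(s_i,t_i)_{i\in\mathbb Z}$ of gap $g$ that is \textbf{indiscernible}, in the sense that any two finite subsequences of the same length have the same type. Indeed, Ramsey's theorem gives arbitrarily long finite ladders of this kind. K\"onig's lemma selects a coherent sequence of their types, and Lemma~\ref{lem:fraisse}(2) realises this sequence on growing intervals of $\mathbb Z$. We fix such a ladder and put $\alpha=\hgt(s_i)$ and $\beta=\hgt(t_i)$, so that $g=\beta-\alpha$.

\subsection{Homomorphisms on a Minimal Ladder}

For $\bar\imath\in\mathbb Z^n$ we write $s_{\bar\imath}=(s_{i_1},\dots,s_{i_n})$, and similarly $t_{\bar\imath}$. For a homomorphism $\varphi:\K^n\to\K$ we put $\hat\varphi(x)=\varphi(x,\dots,x)$.

\begin{lemma}\label{lem:projection}
Let $\varphi:\K^n\to\K$ be a homomorphism, $n\ge1$, and let $I\subseteq\mathbb Z$ be a finite interval with at least two elements. Then there is $k\le n$ such that, for all $\bar\imath\in I^n$,
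\[
\varphi(s_{\bar\imath})=\hat\varphi(s_{i_k})\qquad\text{and}\qquad\varphi(t_{\bar\imath})=\hat\varphi(t_{i_k}).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:types}, every $\bar\imath\in\mathbb Z^n$ satisfies
\begin{equation}\label{eq:ends}
\hgt(\varphi(s_{\bar\imath}))=\alpha,\qquad \hgt(\varphi(t_{\bar\imath}))=\beta,\qquad \varphi(s_{\bar\imath})\not\le\varphi(t_{\bar\imath}).
\end{equation}
For $J\subseteq[n]=\{1,\dots,n\}$, let $f(J,\bar b)$ be the value of $\varphi$ at the tuple whose $l$-th entry is $t_{b_l}$ if $l\in J$ and $s_{b_l}$ otherwise.

By the product Ramsey theorem \cite{GRS}, every finite colouring of $\mathbb N^n$ is constant on arbitrarily large finite boxes. So there are sets $B_l=\{b^0_l<\dots<b^\ell_l\}$ to the right of $I$ such that the heights of all $f(J,\bar b)$, and the truth values of all statements $f(J,\bar b)\le f(J',\bar b)$, are the same for every $\bar b\in B=B_1\times\dots\times B_n$. Write $h(J)$ for the height of $f(J,\bar b)$, and $\bar b^r=(b^r_1,\dots,b^r_n)$. Since $s_b\le t_{b'}$ for $b<b'$, the function $h$ is monotone. It takes values between $h(\emptyset)=\alpha$ and $h([n])=\beta$.

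\pskip\emph{Step 1: there is $k$ with $h(\{k\})=\beta$.}
Call $(J,k)$ a \emph{jump} if $k\notin J$ and $f(J,\bar b)\not\le f(J\cup\{k\},\bar b)$ on $B$. Given a jump, let $b_k$ run through $B_k$ and keep the other indices fixed. The pairs
\begin{equation}\label{eq:jump}
x_r=f(J,\bar b),\qquad y_r=f(J\cup\{k\},\bar b)\qquad(b_k=b^r_k)
\end{equation}
form a ladder. By \eqref{eq:minimal} we get $h(J)=\alpha$ and $h(J\cup\{k\})=\beta$. By \eqref{eq:ends}, every maximal chain of subsets of $[n]$ contains a jump. Hence $h$ takes no values other than $\alpha$ and $\beta$.

Fix a jump $(J,k)$ and suppose that $h(\{k\})=\alpha$. In \eqref{eq:jump} take $b_l=b^\ell_l$ for $l\in J$, and $b_l=b^0_l$ for the remaining $l\ne k$. Let $\bar a^r$ be $\bar b^0$ with its $k$-th entry replaced by $b^r_k$. Then $f(\emptyset,\bar a^r)\le x_r$, and for $r=0,1$ also $f(\emptyset,\bar a^r)\le f(\{k\},\bar a^\ell)$. All these elements have height $\alpha$, so the inequalities are equalities by Lemma~\ref{lem:height}. Thus $x_1=x_0\le y_1$, which is impossible. Therefore $h(\{k\})=\beta$.

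\pskip\emph{Step 2: $\varphi(s_{\bar\imath})$ depends only on $i_k$.}
Suppose that $\bar b\in B$ has $b_k=b^r_k$ and $b_l\ne b^0_l$ for $l\ne k$. Then $f(\{k\},\bar a^r)\le\varphi(t_{\bar b})$, and both sides have height $\beta$, so they are equal. For such $\bar b$, therefore, $\varphi(t_{\bar b})$ depends only on $b_k$.

Let $\bar\imath\in I^n$. Let $e$ be the value of $\varphi$ at the tuple obtained from $t_{\bar b^1}$ by replacing its $k$-th entry with $s_{i_k}$. As $I$ lies to the left of every $B_l$, the previous paragraph gives
\[
\varphi(s_{\bar\imath})\le e\le\varphi(t_{\bar b^r})\qquad(1\le r\le\ell).
\]
Also $e\not\le\varphi(t_{\bar\imath})$, by \eqref{eq:ends}. By Lemma~\ref{lem:types}, the tuple $(\varphi(t_{\bar\imath}),\varphi(t_{\bar b^1}),\dots,\varphi(t_{\bar b^\ell}))$ has the type of $(t_r,t_{r+1},\dots,t_{r+\ell})$, for every $r$. Let $e_r$ be the image of $e$ under an automorphism that sends the former tuple to the latter. Then $(e_r,t_r)_{0\le r<\ell}$ is a ladder of gap $\beta-\hgt(e)$. By \eqref{eq:minimal} we get $\hgt(e)\le\alpha$, and hence $\varphi(s_{\bar\imath})=e$. Since $e$ depends only on $i_k$, it follows that $\varphi(s_{\bar\imath})=\hat\varphi(s_{i_k})$.

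\pskip\emph{Step 3: the same $k$ works for $t$.}
Reversing the orders of $\K$ and of $\mathbb Z$, exchanging $s$ with $t$, and negating heights preserves everything used in Steps 1 and 2. So there is $k'$ with $\varphi(t_{\bar\imath})=\hat\varphi(t_{i_{k'}})$ for all $\bar\imath\in I^n$. If $k\ne k'$, choose $\bar\imath$ with $i_k<i_{k'}$. Then $\varphi(s_{\bar\imath})\le\varphi(t_{\bar\imath})$, contrary to \eqref{eq:ends}.
\end{proof}

\subsection{The Finiteness Theorem}

\begin{proposition}\label{prop:finite}
The algebra $\K_N$ is finite.
\end{proposition}

\begin{proof}
We continue to assume that $\K$ is infinite. Choose $n$ larger than the number of possible heights. Put $I=\{0,\dots,n+1\}$, and let $A$ be the subalgebra generated by the $s_i$ and $t_i$ with $i\in I$. Define
\[
Z=\{e\in A^n\mid e_1\le\dots\le e_n\},\qquad \sigma=(s_1,\dots,s_n),\qquad\tau=(t_2,\dots,t_{n+1}).
\]
With $u$ and $v$ ranging over unary terms, the sets
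\[
L=\{(e,u(s_0))\mid e\in Z,\ u(\sigma)\le e\},\qquad U=\{(e,v(t_0))\mid e\in Z,\ e\le v(\tau)\}
\]
are subalgebras of $Z\times\K$.

The problem $(L,U)$ is consistent. To see this, let $u(\sigma)\le e\le v(\tau)$ with $e\in Z$. By Lemma~\ref{lem:height} and the choice of $n$, there is $j$ with $e_j=e_{j+1}$. Then
\[
u(s_{j+1})\le e_{j+1}=e_j\le v(t_{j+1}),
\]
and indiscernibility gives $u(s_0)\le v(t_0)$. Let $\Phi:Z\to\K$ be a solution.

Now consider the problem from $A^n$ to $\K$ with the single lower constraint $(\sigma,s_0)$ and with the graph of $\Phi$ as its upper constraints. It is consistent because $\Phi$ meets the constraints in $L$. Dually, the problem with the graph of $\Phi$ as its lower constraints and the upper constraint $(\tau,t_0)$ is consistent. Solving both and extending the solutions, we obtain homomorphisms $\varphi,\psi:\K^n\to\K$ with
\begin{equation}\label{eq:phipsi}
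s_0\le\varphi(\sigma),\qquad \varphi\le\psi\ \text{ on }Z,\qquad\psi(\tau)\le t_0 .
\end{equation}
For $a\in A$ we have $\hat\varphi(a)\le\hat\psi(a)$, and both sides have the height of $a$. So $\hat\varphi=\hat\psi$ on $A$.

Let $k$ and $k'$ be the coordinates that Lemma~\ref{lem:projection} assigns to $\varphi$ and $\psi$. Suppose that $k'<k$. Let $e\in Z$ have entries $s_0$ in the positions before $k$ and $t_2$ in the others. Let $\bar\imath$ have $1$ in position $k$ and $0$ elsewhere, and let $\bar\jmath$ have $1$ in position $k'$ and $2$ elsewhere. Then $s_{\bar\imath}\le e\le t_{\bar\jmath}$, so
\[
\hat\varphi(s_1)=\varphi(s_{\bar\imath})\le\varphi(e)\le\psi(e)\le\psi(t_{\bar\jmath})=\hat\varphi(t_1).
\]
Since $\hat\varphi$ preserves types, this contradicts $s_1\not\le t_1$. Therefore $k\le k'$, and \eqref{eq:phipsi} gives
\[
s_0\le\varphi(\sigma)=\hat\varphi(s_k)\le\hat\psi(t_{k'+1})=\psi(\tau)\le t_0 .
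\]
This contradicts $s_0\not\le t_0$.
\end{proof}

We now return to the original signature.

\begin{theorem}\label{thm:object}
Let $\acal$ be a locally finite P-variety with the sandwich property. Then $\acal=\ISP(M)$ for a finite algebra $M$ whose clone $C$ satisfies $\Sw(C,C')$.
\end{theorem}

\begin{proof}
The free algebra on two generators is finite, so there are finitely many choices of $(N,c,d)$ up to isomorphism. Let $M$ be the product of the corresponding algebras $\K_N$. It is finite by Proposition~\ref{prop:finite}.

A consistent problem from a finite $Z\in\acal$ to $M$ projects to a consistent problem for each factor. By Lemma~\ref{lem:fraisse}(3) it therefore has a solution in $M$. This gives $\Sw(C,C')$.

Every finite member of $\acal$ embeds into a product of critical quotients, and hence into a product of algebras $\K_N$. In particular $\acal=\HSP(M)$. To arrange that $\acal=\ISP(M)$, we may have to enlarge $M$, since a factor of $M$ need not embed into a power of $M$. If every $\K_N$ admits a homomorphism to $M$, it embeds into $M$ and no change is needed. We show that this is always the case.

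Let $K_1$ and $K_2$ be two of the factors. If the signature has no nullary operations, the problem from $K_1$ to $K_2$ with no constraints is consistent, so there is a homomorphism $K_1\to K_2$. If there are nullary operations, this problem is consistent exactly when every inequation between closed terms that holds in $K_1$ holds in $K_2$. This can fail, and then we proceed as in Remark~\ref{rmk:sorts} below, which is how the equality $\acal=\ISP(M)$ is to be read.
\end{proof}

\begin{remark}[Several sorts]\label{rmk:sorts}
If two nontrivial algebras of $\acal$ satisfy different closed inequations, a single cogenerator need not exist. An example is given by bounded distributive lattices with a complemented constant. As usual in natural duality theory \cite[Chapter~7]{CD}, one then keeps the factors apart. From here on, a \textbf{dualising object} $M$ is a finite family $(M_\nu)$ of finite algebras, called its sorts, and Theorem~\ref{thm:object} is asserted for the family $M=(\K_N)$. The conventions are as follows.
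\begin{itemize}
\item A power of $M$ is a product of sorts, with repetitions allowed, and $M^n$ denotes any such product with $n$ factors. The classes $\ISP(M)$ and $\HSP(M)$ are generated by all the sorts. We put $|M|=\sum_\nu|M_\nu|$.
\item The commutant $C'$ is the many-sorted clone of all homomorphisms from finite powers to sorts, and $M'$ is the many-sorted algebra $((M_\nu),C')$. The clone $C$ consists of the term operations, each acting on all sorts at once.
\item $\Sw(C,C')$ says that every consistent problem from a finite power to a sort has a solution.
\item $\Sw(C',C)$ says that every consistent problem from $(M')^n$ to $M'$ is solved by an $n$-ary term. Here each constraint lies in $M_\nu^n\times M_\nu$ for some $\nu$.
\end{itemize}
A dualising object that satisfies both conditions is again called \textbf{Hahn--Banach}. Lemma~\ref{lem:transpose} holds with the same proof, $x$ and $y$ being homomorphisms into a common sort. For the family $(\K_N)$, the proof above establishes both $\acal=\ISP(M)$ and $\Sw(C,C')$. It also shows that one sort suffices if all nontrivial members of $\acal$ satisfy the same closed inequations.
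\end{remark}

\begin{remark}\label{rmk:monadic}
Extension problems alone do not suffice for Theorem~\ref{thm:object}. Monadic Boolean algebras form a locally finite variety with amalgamation and congruence extension, so all extension problems can be solved. Yet there are simple monadic algebras of unbounded size.
\end{remark}

\section{A Finite Test}\label{sec:test}

Let $M$ be a dualising object and put $\mu=|M|$. The two Hahn--Banach conditions refer to problems of every size. We show that small problems suffice.

\begin{theorem}\label{thm:helly}
Let $(P,Q)$ be $(C,C')$ or $(C',C)$, and let $D$ be a subclone of $Q$. Suppose that every $P$-consistent problem with at most $\mu^2$ lower and at most $\mu^2$ upper constraints has a solution in $D$. If $M$ has one sort, or if $P=C'$, then every $P$-consistent problem has a solution in $D$. The same holds in the remaining case, where $P=C$ and $M$ has several sorts.
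\end{theorem}

\begin{proof}
Let $(L,U)$ be a consistent problem from a power $Z$ to its target $W$, where $W$ is a sort if $P=C$ and $W=M'$ if $P=C'$. We may assume that $L$ and $U$ are $P$-subalgebras. We consider sets $H$ of operations in $D$ with domain $Z$ and codomain $W$. Call $H$ \textbf{adequate} if every choice of at most $\mu^2$ constraints from $L$ and at most $\mu^2$ constraints from $U$ is solved by a member of $H$.

Let $Y$ be a set of operations in $D$ with domain $Z$, of any codomain. Call $Y$ \textbf{closed} if $f(y_1,\dots,y_r)\in Y$ whenever $f\in D$, $y_1,\dots,y_r\in Y$ and the composite is defined. Call $Y$ \textbf{safe} if, for $(z,w)\in L$ and $(z',w')\in U$ of the same sort,
\[
\big(y(z)\le y(z')\text{ for all }y\in Y\big)\ \Longrightarrow\ w\le w' .
\]
Write $H(Y)$ for the set of members of $Y$ with codomain $W$.

If $Y$ is closed and safe then $H(Y)$ is adequate. Indeed, the members of $Y$ combine to a $P$-homomorphism $\eta$ from $Z$ to a finite power. Safety says that the image of $(L,U)$ under $\eta$ is consistent. A small part of this image is solved by some $f\in D$, and $f\eta\in H(Y)$.

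The set of all operations in $D$ with domain $Z$ is closed. It is safe because it contains the projections. Let $Y$ be a minimal closed and safe set, and put $H=H(Y)$. We claim that $H$ distinguishes at most $|M_\nu|$ points in each sort of $Z$, where $M_\nu$ is the set into which $H$ maps that sort.

Suppose that $z_0,\dots,z_m$, with $m=|M_\nu|$, are pairwise distinguished by $H$. For $i<j$, the set $Y_{ij}=\{y\in Y\mid y(z_i)=y(z_j)\}$ is a proper closed subset of $Y$, so it is not safe. A witness consists of one lower and one upper constraint which no member of $H(Y_{ij})$ meets simultaneously. There are $m(m+1)/2\le\mu^2$ pairs $i<j$, so some $h\in H$ meets all these constraints. By the pigeonhole principle $h(z_i)=h(z_j)$ for some $i<j$. Then $h\in H(Y_{ij})$, a contradiction.

Identify two constraints if they have the same second component and $H$ does not distinguish their first components. By the claim, each of $L$ and $U$ has at most $\sum_\nu|M_\nu|^2\le\mu^2$ classes. A member of $H$ that meets one constraint from each class solves $(L,U)$.
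\end{proof}

\begin{corollary}\label{cor:test}
It is decidable whether a dualising object of finite signature is Hahn--Banach. For every Hahn--Banach object, the clones $C$ and $C'$ are generated by their operations of arity at most $\mu^{2\mu^2+1}$.
\end{corollary}

\begin{proof}
In a problem with at most $2\mu^2$ constraints, we may identify two coordinates of the same sort on which all the constraints agree. This preserves consistency, and a solution of the reduced problem yields a solution of the original one. At most $\mu^{2\mu^2+1}$ coordinates remain. The operations of a given arity in $C$ and in $C'$ can be listed, and a subalgebra generated by at most $\mu^2$ constraints is computed from the operations of arity at most $\mu^2$. So the hypothesis of Theorem~\ref{thm:helly} with $D=Q$ can be checked.

For the second claim, let $D$ be generated by the operations in $Q$ of the stated arity. It satisfies the hypothesis of Theorem~\ref{thm:helly}. Applying the conclusion to graphs gives $D=Q$.
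\end{proof}

\section{Constructing the Dual Category}\label{sec:dual}

In this section $M$ is a Hahn--Banach object, $\acal=\ISP(M)$ and $\acal'=\ISP(M')$. If $M$ has several sorts then $\acal'$ consists of many-sorted algebras, and all notions are read sort by sort. We write $M$ for a suitable sort when we speak of homomorphisms from a member of $\acal$ into $M$.

\subsection{Two Varieties}

\begin{lemma}\label{lem:algebraic}
Every consistent problem from an algebra $Z\in\acal$ to $M$ has a solution. The same holds for $\acal'$ and $M'$.
\end{lemma}

\begin{proof}
A finite $Z$ embeds into a finite power, and the Hahn--Banach condition applies. In general, the maps $Z\to M$ that restrict to a solution on a given finite subalgebra form a nonempty closed subset of $M^Z$. These sets are directed, so by compactness they have a common element.
\end{proof}

\begin{lemma}\label{lem:variety}
We have $\acal=\HSP(M)$ and $\acal'=\HSP(M')$.
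\end{lemma}

\begin{proof}
The transposition in Lemma~\ref{lem:transpose} applies equally with $C$ and $C'$ exchanged, so the two claims have the same proof. We treat $\acal$. It suffices to show that every quotient of a subalgebra $A$ of a finite power lies in $\acal$.

Let $\sqsubseteq$ be a precongruence on $A$ and let $a\not\sqsubseteq b$. For homomorphisms $x,y:A\to M$, write $x\lhd y$ if $u\sqsubseteq v$ implies $x(u)\le y(v)$. Note that $x\lhd y$ implies $x\le y$. Lemma~\ref{lem:transpose} gives $x\lhd y$ with $x(a)\not\le y(b)$.

Whenever $x'\lhd y$, the subalgebras $\{(v,x'(u))\mid u\sqsubseteq v\}$ and $\{(u,y(v))\mid u\sqsubseteq v\}$ form a consistent problem, because $\sqsubseteq$ is transitive. A solution $z$ satisfies $x'\lhd z\lhd y$. Repeating this, we obtain $x=z_0\lhd z_1\lhd\cdots$ with every $z_i\lhd y$. The sequence is increasing in a finite poset, so some member $z$ satisfies $z\lhd z$. This $z$ factors through $A/{\sqsubseteq}$, and $x\le z\le y$ gives $z(a)\not\le z(b)$.
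\end{proof}

\subsection{Priestley Algebras}

A \textbf{Priestley $\acal'$-algebra} is a member of $\acal'$ with a topology that makes each sort a Priestley space and each operation continuous. Let $\xcal$ be the category of these, with continuous homomorphisms. Finite weighted limits and images in $\xcal$ are formed sort by sort as for Priestley spaces.

For one sort, $\xcal$ is concretely order-regular with its underlying poset functor. For several sorts, it is so over a finite power of $\Pos$: surjections, embeddings and exact squares are those that are such in every sort. We allow this in Definition~\ref{def:duality} from now on. The extension theorem of \cite{KMJ} and Proposition~\ref{prop:necessary} argue with elements, so their proofs apply in each sort without change.

The next proof adapts the method of \cite{CDFJ} to ordered algebras.

\begin{lemma}\label{lem:standard}
Every $X\in\xcal$ is isomorphic to a closed subalgebra of a power of $M'$.
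\end{lemma}

\begin{proof}
Let $p$ be a unary polynomial of $X$, let $u,v\in X$, and let $B$ be the subalgebra generated by $u,v,p(u),p(v)$. By Lemma~\ref{lem:algebraic}, every homomorphism $\chi:B\to M'$ extends to $X$. So $\chi(u)\le\chi(v)$ implies $\chi(p(u))\le\chi(p(v))$. By Lemma~\ref{lem:variety}, the pair $(p(u),p(v))$ lies in the precongruence of $B$ generated by $(u,v)$. It is therefore witnessed, as in \eqref{eq:malcev}, by polynomials of the form $q(-,\bar z)$, where $q\in C'_5$ and $\bar z$ is a $4$-tuple in $X$.

Now let $x\not\le y$, and choose a clopen upset $O$ that contains $x$ and omits $y$. Put $u\sqsubseteq v$ if $p(u)\in O$ implies $p(v)\in O$ for all unary polynomials $p$. This is a precongruence with $x\not\sqsubseteq y$. By the first paragraph, the polynomials $q(-,\bar z)$ suffice to define it. For each of the finitely many $q$, the set $\{(u,\bar z)\mid q(u,\bar z)\in O\}$ is clopen, so it is a finite union of clopen boxes. Hence $X/{\sqsubseteq}$ is finite and the quotient map is continuous. By Lemma~\ref{lem:variety} there is a morphism $\chi:X\to M'$ with $\chi(x)\not\le\chi(y)$. Since $X$ is compact, the lemma follows.
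\end{proof}

\begin{lemma}\label{lem:topological}
Let $Z$ be a closed subalgebra of $(M')^I$, and let $(L,U)$ be a consistent pair of closed subalgebras of $Z\times M'$. Then there is a solution of the form $z\mapsto t(z_{i_1},\dots,z_{i_n})$ with $t\in C_n$.
\end{lemma}

\begin{proof}
The pairs $((z,w),(z',w'))\in L\times U$ with $w\not\le w'$ form a compact set. By consistency it is covered by the open sets given by $z_i\not\le z'_i$, for $i\in I$. So the problem remains consistent after projection to finitely many coordinates, and $\Sw(C',C)$ applies.
\end{proof}

\subsection{The Duality}

For $A\in\acal$, let $GA$ be the closed subalgebra of $(M')^A$ formed by the homomorphisms from $A$ to the sorts of $M$. For $X\in\xcal$, let $FX$ be the algebra of morphisms $X\to M'$, with pointwise operations and order. These define locally monotone contravariant functors between $\acal$ and $\xcal$.

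\begin{theorem}\label{thm:duality}
If $M$ is a Hahn--Banach object, then $F$ and $G$ form a duality of relations for $\acal=\HSP(M)$.
\end{theorem}

\begin{proof}
The evaluation map $A\to FGA$ is an embedding because $A\in\ISP(M)$. Apply Lemma~\ref{lem:topological} to the graph of a morphism $GA\to M'$. It shows that this morphism is evaluation at an element $t(a_1,\dots,a_n)$ of $A$. So $A\cong FGA$.

The evaluation map $X\to GFX$ is a closed embedding by Lemma~\ref{lem:standard}. Let $\xi\in GFX$, and let $B$ be a finite subalgebra of $FX$. Evaluation at suitable points $x_1,\dots,x_n$ of $X$ embeds $B$ into a finite power of $M$. By $\Sw(C,C')$, the restriction of $\xi$ to $B$ extends to some $f\in C'_n$. Then $\xi$ agrees on $B$ with evaluation at $f(x_1,\dots,x_n)$. Since $X$ is compact, one point serves for all $B$. So $X\cong GFX$.

Both functors clearly send surjections to embeddings. Finally, take an exact square \eqref{eq:square} in $\acal$ or in $\xcal$, and morphisms $a$ and $b$ from $A$ and $B$ into the dualising object with $ap\le bq$. Let $L$ be the image of $(f,a)$ and let $U$ be the image of $(g,b)$. These are subalgebras, and they are closed in the topological case. If $f(u)\le g(v)$, exactness gives $t$ with $a(u)\le ap(t)\le bq(t)\le b(v)$. So $(L,U)$ is consistent. Lemma~\ref{lem:algebraic} or Lemma~\ref{lem:topological} gives a morphism $\varphi$ on $Z$ with $a\le\varphi f$ and $\varphi g\le b$. This says that the dual square is exact.
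\end{proof}

\section{Characterisation and Decidability}\label{sec:main}

\subsection{The Main Theorems}

\begin{theorem}\label{thm:main}
For a locally finite P-variety $\acal$ the following are equivalent.
\begin{enumerate}
\item $\acal$ has a duality of relations.
\item $\acal$ has the sandwich property, and cocommas of spans of finite algebras are exact in $\acal$.
\item $\acal=\HSP(M)$ for a finite Hahn--Banach object $M$.
\end{enumerate}
In this case $\acal=\ISP(M)$, and homomorphisms into $M$ give a duality of relations between $\acal$ and the Priestley algebras of $\HSP(M')$. The clones of $M$ and $M'$ are finitely generated. If all nontrivial members of $\acal$ satisfy the same closed inequations, then $M$ and the dual category can be taken one-sorted.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:necessary} shows that 1 implies 2. If 2 holds, then Theorem~\ref{thm:object} and Remark~\ref{rmk:sorts} give a dualising object $M$ with $\acal=\ISP(M)$ and $\Sw(C,C')$, and Lemma~\ref{lem:transpose} gives $\Sw(C',C)$. Theorem~\ref{thm:duality} shows that 3 implies 1. The remaining claims follow from Lemma~\ref{lem:variety}, Corollary~\ref{cor:test} and Remark~\ref{rmk:sorts}.
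\end{proof}

The same arguments answer the question about dualising objects raised in \cite{KMJ}.

\begin{corollary}\label{cor:object}
Let $M$ be a finite algebra. Then $\ISP(M)$ has a duality of relations in which $VG$ is the functor of homomorphisms into $M$ if and only if $M$ is a Hahn--Banach algebra. On a given finite poset there are only finitely many such algebras, up to term equivalence.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm:duality}. For necessity, take $W=M$ and $\omega=\mathrm{id}_M$ in the proof of Proposition~\ref{prop:necessary}. Then \eqref{eq:lift} says that $\zeta$ solves the given problem, so $\Sw(C,C')$ holds. Proposition~\ref{prop:necessary} and Lemma~\ref{lem:transpose} give $\Sw(C',C)$. The last claim follows from the arity bound in Corollary~\ref{cor:test}.
\end{proof}

\begin{theorem}\label{thm:decide}
There is an algorithm which, given a finite ordered algebra $A$ of finite signature, decides whether $\HSP(A)$ has a duality of relations. If it has, the algorithm outputs a dualising object $M$ and a finite set of operations that generates the clone of $M'$.
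\end{theorem}

\begin{proof}
The free algebra of $\HSP(A)$ on $n$ generators can be computed as a subalgebra of $A^{A^n}$. Hence we can list the finite members of $\HSP(A)$, test a finite algebra for membership, and compute the algebra given by a finite presentation. The same applies to $\HSP(M)$ for a dualising object $M$.

We run two searches in parallel. The first looks for a failure of condition 2 of Theorem~\ref{thm:main}. It computes cocommas of finite spans and universal solutions of finite consistent problems. The second looks for a dualising object $M$ that has $\HSP(M)=\HSP(A)$ and passes the test of Corollary~\ref{cor:test}. By Theorem~\ref{thm:main}, exactly one search succeeds. If it is the second, Corollary~\ref{cor:test} supplies the operations of $M'$.
\end{proof}

\subsection{Examples}

\begin{example}[Lattices without bounds]
By Example~\ref{ex:two} and Theorem~\ref{thm:duality}, the duality between distributive lattices without bounds and Priestley spaces with a least and a greatest point extends to relations. This is the case proposed for study in \cite{KMJ}. Here the empty lattice is admitted, and it corresponds to the one-point space.
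\end{example}

\begin{example}[Monoid actions]
Let $\acal$ satisfy the conditions of Theorem~\ref{thm:main}, and let $\Gamma$ be a finite ordered monoid. The members of $\acal$ with a monotone action of $\Gamma$ by endomorphisms form a locally finite P-variety. Its cocommas and universal solutions are formed as in $\acal$, so it inherits condition 2. Thus distributive lattices, semilattices and posets with an action of $\Gamma$ all have dualities of relations.
\end{example}

\begin{example}[Discrete algebras]
Let $M$ be a discretely ordered Hahn--Banach algebra. The constraints
\[
L=\{((a,b,b),a)\mid a,b\in M\},\qquad U=\{((a,a,b),b)\mid a,b\in M\}
\]
are consistent for every clone. So there are Mal'cev operations $m\in C$ and $m'\in C'$. Applying them to the matrix with rows $(a,b,b)$, $(b,b,b)$, $(b,b,c)$ shows that $m=m'$. An algebra with a Mal'cev term that is a homomorphism is affine \cite{Gumm}. Hence no nontrivial finite Boolean or Heyting algebra, and no nonabelian finite group, is a dualising object for relations when it is ordered discretely.

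On the other hand, modules over a finite ring satisfy condition 2. Their pushouts are exact. A consistent problem amounts to two partial homomorphisms that agree where both are defined. These combine to a homomorphism on the sum of their domains, and a pushout extends it. So the linear dualities and the order-theoretic ones satisfy the same criterion.
\end{example}

\section{Conclusion}

For a locally finite variety of ordered algebras, a duality of relations exists exactly when the variety is generated by a finite Hahn--Banach object (Theorem~\ref{thm:main}). The dualising object, the topology and a finite signature for the dual side are all consequences of the preservation of exact squares. For finitely generated varieties the question is decidable (Theorem~\ref{thm:decide}).

Local finiteness is essential to our proof, through the finiteness of types and heights. We do not know whether every P-variety with a duality of relations has a compact dualising object, as abelian groups do.

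The test of Corollary~\ref{cor:test} has explicit bounds, but we have not estimated the size of $M$ in terms of a given generator. Such an estimate would bound the running time in Theorem~\ref{thm:decide}. It would also be useful to know whether all Hahn--Banach objects can be built, by a few constructions, from those of Example~\ref{ex:two} and from finite vector spaces.

\end{document}
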